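\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[sc]{mathpazo}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Star}{\mathrm{Star}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title{Sprinkling Gives a Short Proof of the Zero SIRS Threshold\\ on Power-Law Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Dhara and Mukherjee (2026) proved that the SIRS epidemic on the configuration model with power-law exponent $\tau>2$ survives for time $\exp(n^{1-\delta})$ at all positive rates. They showed that this holds with high probability if every vertex is initially infected, and with probability bounded below if one uniformly chosen vertex is.

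We give a short, self-contained proof of both results. We bound the epidemic from below by an independent oriented percolation, and use sprinkling to join open walks that overlap in time. This yields one inequality, which we apply three times: to a star, to a star of stars, and to the whole graph. The argument covers every $\tau>2$ and gives the slightly longer survival time $\exp(n/(\log n)^{B})$.
\end{abstract}

\section{Introduction}
An epidemic with reinfection dies out on every finite graph, so the main question is how long this takes. On large networks, the \emph{epidemic threshold} is the infection rate that separates extinction in polynomial time from persistence for a (stretched) exponential time.

\paragraph{SIS on power-law graphs.}
In the SIS process a vertex can be reinfected as soon as it recovers. A star then keeps the infection for a time exponential in its number of leaves~\cite{BBCS}. Chatterjee and Durrett~\cite{CD} used this to show that the threshold is zero on power-law random graphs; see~\cite{MMVY,BNNS} for sharper and more general results.

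\paragraph{Waning immunity and the conjectured threshold.}
In the SIRS process, recovery is followed by a period of immunity. The process is not attractive, and a star keeps the infection only for a polynomial time~\cite{FGKKP,LNY}. The short lifetime of stars led to the prediction that the threshold is positive when the degree exponent is large~\cite{FSP}.

\paragraph{Recent proofs of long survival.}
He, Dhara and Mukherjee~\cite{HDM} refuted this prediction for all $\tau>2$. They showed that a star of stars, which they call a hierarchical-star, keeps the infection for a stretched exponential time. Their proof follows the epidemic through several notions of a ``lit'' configuration, using locally measurable reinfection times and two supermartingale arguments.

Lam and Nguyen~\cite{LN} obtained the optimal order $e^{\Theta(n)}$ at all rates for a class of degree laws that includes the power laws with $\tau\in(2,3)$. They construct an expander of high-degree vertices and study a monotone ``forced-infection'' process on it. They also point to related work of Chatterjee, Sivakoff and Wascher~\cite{CSW}, which gives a stretched exponential bound for exponents above $3$. G\"obel, Klodt and Krejca~\cite{GKK} proved super-polynomial expected survival on networks of connected stars.

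\paragraph{Our contribution.}
We reprove both main theorems of~\cite{HDM}, for all $\tau>2$, without following the epidemic forward in time. We only look for a long open walk in a percolation model that lies below it. Such a walk is assembled from shorter ones, and these need not be reachable from one another: a second, independent percolation joins them afterwards. As a result, the proof needs no lit configurations, stopping times or martingales, and the same lemma handles every scale, as well as the start from one vertex. The hierarchical-stars are found by a first-moment count, in a way that makes them disjoint automatically. Beyond elementary probability, no earlier result is used. We do not reach the order $e^{\Theta(n)}$ obtained in~\cite{LN} for $\tau<3$.

Several ingredients are borrowed. The hierarchical-star and the one-step transmission event in Lemma~\ref{lem:compare} come from~\cite{HDM}, and a monotone lower bound for SIRS is central to~\cite{LN}. Covering time by overlapping windows, each crossed in one of several disjoint subgraphs, is the scheme of Schapira and Valesin~\cite[Proposition~2.9]{SV} for the contact process; see also~\cite{MMVY}. They join the crossings by a coupling theorem that requires the infection rate to exceed the critical value on $\mathbb Z$. We replace that theorem by the classical device of sprinkling~\cite{AKS}, which works at all rates. Passing from one vertex through structures of growing size goes back to~\cite{BBCS,CD}, and Lemma~\ref{lem:expand} is a standard expansion estimate (compare~\cite[Lemma~5.3]{BKW}).

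\section{Model and Preliminaries}
\subsection{SIRS Process}
Let $G$ be a finite graph and let $\lambda,\rho>0$. For the dynamics, loops are discarded and parallel edges are merged. Every vertex is susceptible ($S$), infected ($I$) or recovered ($R$). It moves from $S$ to $I$ at rate $\lambda$ times its number of infected neighbors, from $I$ to $R$ at rate $1$, and from $R$ to $S$ at rate $\rho$. The \emph{extinction time} $T$ is the first time at which no vertex is infected.

\subsection{Harris Construction}
We build the process from independent Poisson processes. Each vertex carries \emph{recovery marks} at rate $1$, which turn $I$ into $R$, and \emph{waning marks} at rate $\rho$, which turn $R$ into $S$. Each oriented edge $(u,v)$ carries \emph{arrows} at rate $\lambda$. An arrow infects $v$ if $u$ is infected and $v$ is susceptible. In all other cases marks and arrows do nothing.

\subsection{Power-Law Random Graphs}
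Fix $\tau>2$. Let $\PP(D=d)=C_\tau d^{-\tau}$ for integers $d\ge3$, where $C_\tau=(\sum_{d\ge3}d^{-\tau})^{-1}$, and put $\bar d=\E D<\infty$. Give $n$ vertices independent degrees $d_v$ with this law, conditioned on $\ell=\sum_vd_v$ being even. Vertex $v$ receives $d_v$ labeled half-edges, and the $\ell$ half-edges are matched uniformly at random. The resulting graph is $G(n,\tau)$. The degree of $v$ always means $d_v$. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''.

\subsection{Main Results}
The following statements contain Theorems~2.1 and~2.2 of~\cite{HDM}. Probabilities refer to the graph and the process jointly.

\begin{theorem}\label{thm:all}
Fix $\lambda,\rho>0$ and $\tau>2$. There is $B=B(\lambda,\rho,\tau)$ such that the SIRS process on $G(n,\tau)$, started with every vertex infected, satisfies
\[
\PP\big(T\ge\exp(n/(\log n)^B)\big)\to1 .
\]
In particular, $\PP(T\ge\exp(n^{1-\delta}))\to1$ for every $\delta\in(0,1)$.
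\end{theorem}

For a law $\mu_n$ on $\{S,I,R\}^n$, let $\PP^*_{\mu_n}$ refer to the following start: draw a configuration from $\mu_n$, then infect an independent, uniformly chosen vertex $v^*$.

\begin{theorem}\label{thm:one}
With the same $B$, there is $c_*=c_*(\lambda,\rho,\tau)>0$ such that, for all large $n$,
\[
\inf_{\mu_n}\PP^*_{\mu_n}\big(T\ge\exp(n/(\log n)^B)\big)\ge c_* .
\]
In particular, for every $\delta\in(0,1)$ the same bound holds for the time $\exp(n^{1-\delta})$ once $n$ is large.
\end{theorem}

\subsection{Proof Outline}
\paragraph{STEP 1: Gluing open walks.}
The infection follows the open walks of an independent percolation (Lemma~\ref{lem:compare}). Suppose that a graph of diameter $\Delta$ contains $m$ disjoint subgraphs, each likely to carry an open walk of duration $2L$. By Proposition~\ref{prop:glue}, after doubling the density $p$ the graph carries one of duration roughly $\exp(\min\{m,p^{4\Delta}L\})$.

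\paragraph{STEP 2: From leaves to hierarchical-stars.}
Among $k$ leaves, some leaf stays open for a time of order $\log k$. Gluing turns this into a power of $k$ for a star, and then into $\exp(k^c)$ for a star of stars (Proposition~\ref{prop:HS}).

\paragraph{STEP 3: The whole graph.}
The random graph has logarithmic diameter and contains $nk^{-\beta}$ disjoint hierarchical-stars of size $k$ (Proposition~\ref{prop:graph}). Gluing once more, with $k$ a power of $\log n$, proves Theorem~\ref{thm:all}.

\paragraph{STEP 4: One infected vertex.}
Around most vertices, the balls of growing radius contain hierarchical-stars of growing size. Joining open walks in successive balls proves Theorem~\ref{thm:one}.

\section{Analysis for Open Walks}
From now on, the times at which walks are observed are nonnegative integers.

\begin{definition}[Open walks]
Let $H$ be a finite simple graph. In \emph{percolation at density $p$}, every vertex and every oriented edge of $H$ is \emph{open at time $s$} with probability $p$, independently over all vertices, oriented edges and times $s=0,1,\dots$.

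A \emph{walk on $[a,b]$} is a sequence of vertices $\gamma(a),\dots,\gamma(b)$ in which consecutive terms are equal or adjacent. It is \emph{open} if, for each $a\le s<b$, the vertices $\gamma(s)$ and $\gamma(s+1)$ are open at time $s$ and, when they differ, so is the edge $(\gamma(s),\gamma(s+1))$. We write $q_p(H,t)$ for the probability that $H$ has no open walk on $[0,t]$.
\end{definition}

A given walk on $[a,b]$ is open with probability at least $p^{3(b-a)}$, and this event involves only the times $a,\dots,b-1$. The function $q_p(H,t)$ is nonincreasing in $p$ and nondecreasing in $t$. If $H_1,\dots,H_m$ are vertex-disjoint subgraphs of $H$, then by independence
\begin{equation}\label{eq:product}
q_p(H,t)\le\prod_{i=1}^mq_p(H_i,t).
\end{equation}
The aim of this section is the following inequality.

\begin{proposition}[Gluing]\label{prop:glue}
Let $p\le1/2$, and let $\Delta,L,t$ be positive integers. If $H$ has diameter at most $\Delta$ and contains vertex-disjoint subgraphs $H_1,\dots,H_m$, then
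\[
q_{2p}(H,t)\le t\,\Big[\prod_{i=1}^mq_p(H_i,2L)+2\exp(-p^{4\Delta}L)\Big].
\]
\end{proposition}

We first connect open walks to the epidemic. This is the only place where the SIRS dynamics enter.

\begin{lemma}[Comparison]\label{lem:compare}
Let $p_0=e^{-1}(1-e^{-\rho/2})(1-e^{-\lambda/2})$. The SIRS process on a graph $G$ can be coupled with percolation at density $p_0$ so that, for every initial configuration, $T\ge t$ whenever some open walk on $[0,t]$ starts at an initially infected vertex.
\end{lemma}

\begin{proof}
Call a vertex open at time $s$ if it has no recovery mark in $(s,s+1]$ and has a waning mark in $(s,s+\frac12]$. Call an oriented edge open at time $s$ if it has an arrow in $(s+\frac12,s+1]$. These events are independent, and each has probability at least $p_0$. Independent thinning makes the probabilities equal to $p_0$.

Let $\gamma$ be open, and suppose that $u=\gamma(s)$ is infected at time $s$. We show that $v=\gamma(s+1)$ is infected at time $s+1$; the lemma then follows by induction. Neither vertex has a recovery mark in $(s,s+1]$. So $u$ stays infected, which settles the case $v=u$, and $v$ can only move in the order $R\to S\to I$. If $v\ne u$, then $v$ is not in state $R$ after its waning mark. It is therefore infected after the later arrow from $u$, and it remains so at time $s+1$.
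\end{proof}

\begin{remark}
In the threshold-SIRS process, a susceptible vertex with at least one infected neighbor is infected at rate $\lambda$, so the arrows are replaced by one clock per vertex. Require an open vertex to have, in addition, a ring of this clock in $(s+\frac12,s+1]$, and declare all edges open before thinning. Lemma~\ref{lem:compare} holds with the same proof, and hence so do both theorems.
\end{remark}

The next lemma is the sprinkling step. We allow the graph to grow with time, which is needed for Theorem~\ref{thm:one}.

\begin{lemma}[Relay]\label{lem:relay}
Let $p\le1/2$ and $t_0<t_1<\dots<t_{J+1}$. Let $G_1\subseteq\dots\subseteq G_J$ be graphs whose diameters are at most the positive integers $\Delta_1,\dots,\Delta_J$. At density $2p$, the graph $G_J$ has an open walk on $[t_0,t_{J+1}]$ that starts in $G_1$, except with probability at most
\[
\sum_{j=1}^J\Big[q_p(G_j,t_{j+1}-t_{j-1})+2\exp\big(-p^{4\Delta_j}(t_j-t_{j-1})\big)\Big].
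\]
\end{lemma}

\begin{proof}
Take two independent percolations at density $p$, one red and one blue. Their union has density $2p-p^2\le2p$, so it suffices to find the walk in the union.

Except with probability at most $\sum_jq_p(G_j,t_{j+1}-t_{j-1})$, each $G_j$ has a red open walk $\gamma_j$ on $[t_{j-1},t_{j+1}]$. Condition on the red percolation and fix these walks.

Let $2\le j\le J$, and write $L=t_j-t_{j-1}$ and $\Delta=\Delta_j$. Both $\gamma_{j-1}$ and $\gamma_j$ lie in $G_j$ and are defined on $[t_{j-1},t_j]$. This interval contains $\lfloor L/\Delta\rfloor$ consecutive intervals of the form $[s,s+\Delta]$. On each of them, fix a walk in $G_j$ from $\gamma_{j-1}(s)$ to $\gamma_j(s+\Delta)$, and call it a \emph{bridge}. The bridges are blue open independently, each with probability at least $p^{3\Delta}$. Since $p\le1/2$ and $\Delta\le p^{-\Delta}$, the probability that none is blue open is at most
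\[
(1-p^{3\Delta})^{L/\Delta-1}\le2\exp(-p^{3\Delta}L/\Delta)\le2\exp(-p^{4\Delta}L).
\]
If every $j$ has a blue open bridge, follow $\gamma_1$, cross to $\gamma_2$ during $[t_1,t_2]$, cross to $\gamma_3$ during $[t_2,t_3]$, and so on. This is the required walk.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Apply Lemma~\ref{lem:relay} with $J=t$, $G_j=H$ and $t_j=jL$. Then use $(t+1)L\ge t$ and~\eqref{eq:product}.
\end{proof}

\section{Hierarchical-Stars and Their Long Survival}
\begin{definition}[Hierarchical-star]
Let $\Star_k$ be the star with $k$ leaves. The \emph{hierarchical-star} $\HS_k$ is obtained from $k$ disjoint copies of $\Star_k$ by joining their centers to one new vertex, called the center of $\HS_k$.
\end{definition}

\begin{proposition}\label{prop:HS}
For every $p\in(0,1]$ there is $c>0$ such that, for all large $k$ and all $t\ge1$,
\[
q_p(\HS_k,t)\le t\exp(-k^c).
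\]
\end{proposition}

We begin with a single star.

\begin{lemma}\label{lem:star}
For every $p\in(0,1/2]$ there is $c\in(0,1/2)$ such that $q_{2p}(\Star_k,t)\le tk^{-2c}$ for all large $k$ and all $t\ge1$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:glue} to the $k$ single leaves, with $\Delta=2$ and $L=\lceil\log k/(4\log(1/p))\rceil$. A leaf carries an open walk on $[0,2L]$ with probability $p^{2L}\ge p^2k^{-1/2}$. With $c=p^8/(12\log(1/p))$, we get for large $k$
\[
q_{2p}(\Star_k,t)\le t\big[\exp(-p^2\sqrt k)+2k^{-3c}\big]\le tk^{-2c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:HS}]
It suffices to treat the density $4p$ with $p\le1/4$. Take $c$ from Lemma~\ref{lem:star} and $L=\lfloor k^{2c}/6\rfloor$, so that $q_{2p}(\Star_k,2L)\le1/3$. Apply Proposition~\ref{prop:glue} to the $k$ disjoint stars in $\HS_k$, with $\Delta=4$. For large $k$,
\[
q_{4p}(\HS_k,t)\le t\big[3^{-k}+2\exp(-(2p)^{16}L)\big]\le t\exp(-k^c).\qedhere
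\]
\end{proof}

\section{Hierarchical-Stars and Distances in the Random Graph}
We need two properties of $G=G(n,\tau)$. In this section, constants depend only on $\tau$.

\begin{proposition}\label{prop:graph}
There are constants $\varepsilon,C>0$ and $\beta\ge2$ with the following properties.
\begin{enumerate}[\normalfont(i)]
\item Let $k_0$ be sufficiently large. With probability at least $1-3e^{-k_0/2}-o(1)$, for every integer $k\in[k_0,n^\varepsilon]$ the graph $G$ contains at least $nk^{-\beta}$ vertex-disjoint copies of $\HS_k$. The term $o(1)$ does not depend on $k_0$.
\item Whp, for every $x\in[1,n]$, any two sets of at least $x$ vertices each are within distance $C\log(2n/x)$ of one another. In particular, the diameter of $G$ is at most $C\log(2n)$.
\end{enumerate}
\end{proposition}

Let $n_d$ be the number of vertices of degree $d$.

\begin{lemma}\label{lem:degrees}
Whp, $\ell\le2\bar dn$ and $n_d\ge nd^{-\tau}$ for all integers $3\le d\le n^{1/(4\tau)}$.
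\end{lemma}

\begin{proof}
A sum of $n$ independent copies of $D$ is even with probability $\frac12(1+(\E(-1)^D)^n)\to\frac12$, so we may ignore the conditioning. The bound on $\ell$ follows from the law of large numbers. Since $\sum_{d\ge3}d^{-\tau}\le1/2$, the binomial variable $n_d$ has mean at least $2nd^{-\tau}\ge2n^{3/4}$. Chebyshev's inequality gives $\PP(n_d<nd^{-\tau})\le2n^{-3/4}$, and there are at most $n^{1/8}$ values of $d$.
\end{proof}

For the rest of the section, condition on a degree sequence with these properties. Call $u$ a \emph{child} of $v$, and $v$ the \emph{parent} of $u$, if the \emph{first} half-edge of $u$ is matched to a half-edge of $v$. Every vertex has exactly one parent, and this is what will make our hierarchical-stars disjoint.

\begin{lemma}\label{lem:children}
Let $k\ge64\bar d$ and $3\le d\le n^{1/(4\tau)}$ be integers, and let $v$ satisfy $k^2d^\tau\le d_v\le n$. The probability that $v$ has fewer than $k$ children of degree $d$ is at most $e^{-k}$.
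\end{lemma}

\begin{proof}
Let $F$ be the set of first half-edges of the vertices of degree $d$. None belongs to $v$, and $|F|\ge nd^{-\tau}\ge k^2\ge2k$. Reveal the partners of the half-edges of $v$ one pair at a time. This takes at least $\lceil d_v/2\rceil$ steps. As long as fewer than $k$ elements of $F$ have been hit, the next step hits $F$ with conditional probability at least $|F|/(2\ell)\ge1/(4\bar dd^\tau)$.

The probability in question is thus at most $\PP(X<k)$, where $X$ is binomial with mean at least $d_v/(8\bar dd^\tau)\ge k^2/(8\bar d)\ge8k$. Chernoff's bound $\PP(X\le\frac12\E X)\le e^{-\E X/8}$ completes the proof.
\end{proof}

For distances we use expansion. The \emph{volume} of a vertex set $U$ is $\vol(U)=\sum_{v\in U}d_v$.

\begin{lemma}\label{lem:expand}
Let $\alpha=1/200$. Whp, every vertex set $U$ with $\vol(U)\le\ell/2$ has at least $\alpha\vol(U)$ half-edges matched outside $U$.
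\end{lemma}

\begin{proof}
Fix $1\le s\le\ell/2$ and put $b=\binom\ell s$, so that $b\ge\max\{2^s,n\}$. If a set $U$ of volume $s$ fails, then some set $Y$ of more than $(1-\alpha)s$ of its half-edges is matched within itself. We take a union bound over $U$ and $Y$.
\begin{itemize}
\item The set $U$ has $j\le s/3$ vertices, and $\binom nj^3\le\binom{3n}{3j}\le b$ because $3n\le\ell$. So there are at most $sb^{1/3}$ choices of $U$.
\item Given $U$, there are at most $\sum_{i\le\alpha s}\binom si\le(e/\alpha)^{\alpha s}\le2^{s/20}\le b^{1/20}$ choices of $Y$.
\item A set $Y$ of even size $y\le s$ is matched within itself with probability $\binom{\ell/2}{y/2}\big/\binom\ell y\le\binom\ell y^{-1/2}$. By log-concavity of the binomial coefficients, $\binom\ell y\ge b^{y/s}\ge b^{1-\alpha}$.
\end{itemize}
Since $\frac13+\frac1{20}-\frac{1-\alpha}2<-\frac1{10}$, the failure probability is at most $\sum_{s\ge1}s\max\{2^s,n\}^{-1/10}$. This tends to $0$ by dominated convergence.
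\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
(i) Let $\kappa=\lceil\tau\rceil\ge3$, $\varepsilon=1/(16\kappa^2)$ and $\beta=5\kappa^2$, and fix $k\in[k_0,n^\varepsilon]$. Call a vertex a \emph{hub}, a \emph{branch} or a \emph{tip} if its degree is $k^{4\kappa}$, $k^3$ or $3$, respectively. All three degrees are at most $n^{1/(4\tau)}$, so there are at least $nk^{-4\kappa^2}$ hubs.

A hub is \emph{deficient} if fewer than $k$ of its children are branches. A branch is \emph{deficient} if fewer than $k$ of its children are tips. We have $k^{4\kappa}\ge k^2(k^3)^\tau$ and, for large $k_0$, also $k^3\ge k^23^\tau$. By Lemma~\ref{lem:children}, the expected number of deficient vertices is therefore at most $ne^{-k}$. By Markov's inequality there are at most $ne^{-k/2}$ of them, except with probability $e^{-k/2}$.

Discard every deficient hub, and every hub that is the parent of a deficient branch. For large $k_0$, at least $nk^{-4\kappa^2}-ne^{-k/2}\ge nk^{-\beta}$ hubs remain. Each of them is the center of a copy of $\HS_k$, formed by $k$ of its branch children and $k$ tip children of each of those. The copies are vertex-disjoint because parents are unique and the three layers have different degrees. Finally, $\sum_{k\ge k_0}e^{-k/2}\le3e^{-k_0/2}$, and the term $o(1)$ comes from Lemma~\ref{lem:degrees}.

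(ii) Work on the event of Lemma~\ref{lem:expand}. Adding its neighbors to a set of volume at most $\ell/2$ multiplies the volume by at least $1+\alpha$. Let $j=\lceil\log_{1+\alpha}(\ell/x)\rceil$. If $|U|\ge x$, the vertices within distance $j$ of $U$ thus have volume greater than $\ell/2$. Two sets of such volume intersect, so any two sets of at least $x$ vertices are within distance $2j$. Since $\ell\le2\bar dn$, we have $2j\le C\log(2n/x)$ for a constant $C$.
\end{proof}

\section{Proof of the Main Theorems}
Let $G=G(n,\tau)$ and $p=p_0/4$, and take $\varepsilon,C,\beta$ from Proposition~\ref{prop:graph}. By Proposition~\ref{prop:HS}, there is a positive integer $A$ such that
\begin{equation}\label{eq:HS}
q_p(\HS_{r^A},t)\le te^{-r^2}\qquad\text{for all large integers $r$ and all $t\ge1$.}
\end{equation}
Set
\[
\Delta=\lceil C\log(2n)\rceil,\qquad B=A\beta+1,\qquad t^*=\lceil\exp(n/(\log n)^B)\rceil .
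\]

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $k=\Delta^A$, which is at most $n^\varepsilon$ for large $n$. By Proposition~\ref{prop:graph} with $k_0=k$, whp $G$ has diameter at most $\Delta$ and contains $m=\lceil nk^{-\beta}\rceil$ vertex-disjoint copies of $\HS_k$. Take $L=\lfloor e^{\Delta^2}/6\rfloor$. For large $n$ we have $p^{4\Delta}L\ge n$, and $q_p(\HS_k,2L)\le1/3$ by~\eqref{eq:HS}. Proposition~\ref{prop:glue} now shows that whp
\begin{equation}\label{eq:whole}
q_{2p}(G,t^*)\le t^*\big[3^{-m}+2e^{-n}\big]\le1/n .
\end{equation}
The last step holds because $m$ has order $n/(\log n)^{B-1}$. Since $2p\le p_0$ and every vertex is initially infected, Lemma~\ref{lem:compare} gives $T\ge t^*$ whp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $r_0$ be a large integer, depending only on $\lambda,\rho,\tau$, and let $n$ be large. With probability at least $1/2$, the graph $G$ satisfies~\eqref{eq:whole} and both parts of Proposition~\ref{prop:graph} with $k_0=r_0^A$. Fix such a graph.

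\medskip\noindent\textbf{Step 1: at least half of the vertices are good.}
Let $G_r(v)$ be the subgraph induced by the vertices within distance $r$ of $v$. Call $v$ \emph{good} if $G_r(v)$ contains a copy of $\HS_{r^A}$ for every integer $r\in[r_0,\Delta]$.

Fix such an $r$, and let $U$ be the set of centers of copies of $\HS_{r^A}$ in $G$. By Proposition~\ref{prop:graph}(i), $|U|\ge x:=nr^{-A\beta}\ge1$. As $r_0$ is large, $C\log(2n/x)=C\log(2r^{A\beta})\le r-2$. By Proposition~\ref{prop:graph}(ii), fewer than $x\le n/r^2$ vertices are at distance more than $r-2$ from $U$. For every other vertex $v$, the graph $G_r(v)$ contains a copy of $\HS_{r^A}$. So at most $\sum_{r\ge r_0}n/r^2\le n/2$ vertices are not good.

\medskip\noindent\textbf{Step 2: a long open walk from a good vertex.}
Let $v$ be good. The graphs $G_r=G_r(v)$ are nested, $G_r$ has diameter at most $2r$, and $G_\Delta=G$. Put $t_r=2^{r^2}$ for $r_0-1\le r\le\Delta$, and $t_{\Delta+1}=t^*>t_\Delta$. Apply Lemma~\ref{lem:relay} to $G_{r_0},\dots,G_\Delta$ with $2p$ in place of $p$, using~\eqref{eq:HS} for $r<\Delta$ and~\eqref{eq:whole} for $r=\Delta$. Write $a=t_{r_0-1}$. At density $4p=p_0$ there is then an open walk $\gamma$ on $[a,t^*]$ starting in $G_{r_0}$, except with probability at most
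\[
\frac1n+\sum_{r\ge r_0}\Big[2^{(r+1)^2}e^{-r^2}+2\exp\big(-(2p)^{8r}2^{r^2-1}\big)\Big].
\]
The series converges, so this is at most $1/2$ when $r_0$ is large.

Choose $\gamma$ as a function of the percolation at times $a,a+1,\dots$. Since $a\ge r_0$, there is a walk on $[0,a]$ from $v$ to $\gamma(a)$. It uses only earlier times, so it is open with conditional probability at least $p_0^{3a}$. Hence, with probability at least $p_0^{3a}/2$, an open walk on $[0,t^*]$ starts at $v$. If $v$ is initially infected, Lemma~\ref{lem:compare} then gives $T\ge t^*$, whatever the other initial states are.

\medskip
The vertex $v^*$ is good with probability at least $1/2$, so the theorem holds with $c_*=p_0^{3a}/8$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica} 2:1--7, 1982.

\bibitem{BKW} I.~Benjamini, G.~Kozma and N.~Wormald. The mixing time of the giant component of a random graph. \emph{Random Structures Algorithms} 45:383--407, 2014. arXiv:math/0610459.

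\bibitem{BBCS} N.~Berger, C.~Borgs, J.~T.~Chayes and A.~Saberi. On the spread of viruses on the internet. In \emph{Proc.\ 16th ACM--SIAM Symposium on Discrete Algorithms}, 301--310, 2005.

\bibitem{BNNS} S.~Bhamidi, D.~Nam, O.~Nguyen and A.~Sly. Survival and extinction of epidemics on random graphs with general degree. \emph{Ann.\ Probab.} 49:244--286, 2021.

\bibitem{CD} S.~Chatterjee and R.~Durrett. Contact processes on random graphs with power law degree distributions have critical value $0$. \emph{Ann.\ Probab.} 37:2332--2356, 2009.

\bibitem{CSW} S.~Chatterjee, D.~Sivakoff and M.~Wascher. The effects of individual versus community-influenced isolation on SIS epidemic persistence on finite random graphs. Preprint, 2025.

\bibitem{FSP} S.~C.~Ferreira, R.~S.~Sander and R.~Pastor-Satorras. Collective versus hub activation of epidemic phases on networks. \emph{Phys.\ Rev.\ E} 93:032314, 2016.

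\bibitem{FGKKP} T.~Friedrich, A.~G\"obel, N.~Klodt, M.~S.~Krejca and M.~Pappik. Analysis of the survival time of the SIRS process via expansion. \emph{Electron.\ J.\ Probab.} 29, 2024. arXiv:2205.02653.

\bibitem{GKK} A.~G\"obel, N.~Klodt and M.~S.~Krejca. Reemergence of the epidemic threshold in SIRS infections on connected stars. arXiv:2605.19835, 2026.

\bibitem{HDM} Z.~He, S.~Dhara and D.~Mukherjee. Waning immunity fails to restore a positive epidemic threshold on power-law networks. arXiv:2604.24684, 2026.

\bibitem{LN} P.~Lam and O.~Nguyen. Supercriticality of the SIRS on random networks. arXiv:2604.28150, 2026.

\bibitem{LNY} P.~Lam, O.~Nguyen and I.~Yang. Optimal bound for survival time of the SIRS process on star graphs. arXiv:2412.21138, 2024.

\bibitem{MMVY} T.~Mountford, J.-C.~Mourrat, D.~Valesin and Q.~Yao. Exponential extinction time of the contact process on finite graphs. \emph{Stochastic Process.\ Appl.} 126:1974--2013, 2016.

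\bibitem{SV} B.~Schapira and D.~Valesin. Extinction time for the contact process on general graphs. \emph{Probab.\ Theory Related Fields} 169:871--899, 2017. arXiv:1509.04133.
\end{thebibliography}

\end{document}
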